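\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Absence of an Adiabatic Limit in a Cavity-assisted Quantum Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transverse field Ising chain coupled to a driven lossy cavity switches between its two phases at bifurcation points. Earlier simulations suggested that the rate at which the critical point is crossed falls as $T^{-1/2}$ with the ramping time $T$. We prove that in the thermodynamic limit the switching has no adiabatic limit. For any red detuning, damping and coupling, every sufficiently slow monotone driving leaves a quasiparticle density above a positive constant. This bound persists for as long as the effective field stays away from zero. For a slow cavity we calculate the residual density and show that it is independent of the shape and duration of the ramp. The crossing rate saturates at a nonzero value, with a $T^{-2/3}$ correction whose coefficient we determine.
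\end{abstract}
\maketitle

\section{Introduction}
A many-body system swept through a quantum critical point is left with quasiparticles. In the transverse field Ising model (TFIM), their density decreases as $T^{-1/2}$ with the duration $T$ of the sweep~\cite{Zurek,Polkovnikov,Dziarmaga}, and nonlinear sweeps can lower it further~\cite{Sen}. When the field is controlled directly, the density can thus be made as small as desired.

The field can also be supplied by a driven cavity. The back-action of the spins then creates a bistable regime~\cite{Tian2010,Luo}. Tian simulated the switching at the edges of this regime with mean-field equations for $120$ spins~\cite{Tian2016}. The excitations were well described by the Landau-Zener formula, evaluated at the rate $\lambda_c$ at which the effective field crosses the critical point. For linear ramps of the driving, the data were fitted by $|\lambda_c|\propto T^{-1/2}$. A later numerical study proposed bifurcations as a general tool for improving adiabaticity~\cite{Tian2018}. These works do not determine the behavior of long chains at large $T$.

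Related effects are known in other systems. A closed Ising chain can trap a dynamical field at the critical point~\cite{Kolodrubetz}. A nonlinear two-level system can remain nonadiabatic under an infinitely slow sweep~\cite{Wu}. The delay of a classical bistable switch obeys a two-thirds power law~\cite{Haberman,Mishchenko,Jung}. The present problem differs in that a damped oscillator interacts with a continuum of undamped modes. The cavity can absorb quasiparticles as well as create them, and a slow ramp gives it unlimited time to do so.

Here we treat this problem analytically for an infinite chain. We prove that slow monotone driving leaves a nonzero quasiparticle density, without assuming weak coupling or a slow cavity. For a slow cavity we obtain the value of this density, derive the Landau-Zener description found numerically in Ref.~\cite{Tian2016}, and replace the empirical law by $|\lambda_c|\simeq\lambda_*+\mathrm{const}\times T^{-2/3}$ with $\lambda_*>0$. Long times are controlled by continuing the mode equations to complex quasimomentum, an idea adapted from the spectral theory of operators with square-integrable perturbations~\cite{Deift,Denisov}.

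Sections~\ref{sec:system} and \ref{sec:bif} introduce the model and its bifurcation point. The general lower bound is stated in Sec.~\ref{sec:floor}. The slow cavity is treated in Sec.~\ref{sec:slow}, and linear ramps and small quenches in Sec.~\ref{sec:ramp}. Discussions and conclusions follow in Secs.~\ref{sec:disc} and \ref{sec:concl}. The proofs are in the appendices.

\section{System\label{sec:system}}
We take the Hamiltonian of Ref.~\cite{Tian2016}, with $\hbar$ and the Ising coupling set to one:
\begin{align}
H_t={}&-B_x\sum_i\hat\sigma_{xi}-\sum_i\hat\sigma_{zi}\hat\sigma_{z(i+1)}-\Delta_c\hat a^\dag\hat a\nonumber\\
&+(\hat a+\hat a^\dag)\Big[g\sum_i\hat\sigma_{xi}-\epsilon(t)\Big].
\end{align}
The chain is periodic with an even number $N$ of sites. The cavity has detuning $\Delta_c<0$, driving amplitude $\epsilon$, and damping described by the Lindblad operator $\sqrt\kappa\,\hat a$ with $\kappa>0$. The spins see the effective field $h=B_x-g\langle\hat a+\hat a^\dag\rangle$.

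After the Jordan-Wigner transformation, each pair of modes $(k,-k)$ with $0<k<\pi$ is a pseudospin~\cite{Dziarmaga}, and $\sum_i\hat\sigma_{xi}=2\sum_k\hat\tau^z_k$. In the mean-field description its state $\psi_k$ evolves under
\begin{equation}
H_k(h)=-2[(h-\cos k)\hat\tau^z_k+\sin k\,\hat\tau^x_k].
\end{equation}
We write $H_k=-\varepsilon_k(\cos2\theta_k\,\hat\tau^z_k+\sin2\theta_k\,\hat\tau^x_k)$ with $\varepsilon_k=2\sqrt{1+h^2-2h\cos k}$. The amplitudes of the instantaneous ground and excited states obey
\begin{equation}
\dot\alpha_k=\mathrm i\varepsilon_k\alpha_k+\dot\theta_k\beta_k,\qquad
\dot\beta_k=-\mathrm i\varepsilon_k\beta_k-\dot\theta_k\alpha_k,\label{eq:modes}
\end{equation}
where $\dot\theta_k=-2\dot h\sin k/\varepsilon_k^2$. With $p_k=|\beta_k|^2$, the quasiparticle density and the magnetization are
\begin{equation}
n=\int_0^\pi\frac{dk}{\pi}\,p_k,\qquad m=\int_0^\pi\frac{dk}{\pi}\langle\hat\tau^z_k\rangle.
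\end{equation}

The cavity obeys $d\langle\hat a\rangle/dt=(\mathrm i\Delta_c-\kappa/2)\langle\hat a\rangle+\mathrm i(\epsilon-gNm)$. Define
\begin{align}
\Omega^2&=\Delta_c^2+\kappa^2/4,&\zeta&=\kappa/\Omega,\nonumber\\
\Lambda&=2|\Delta_c|g^2N/\Omega^2,&b&=B_x-2|\Delta_c|g\epsilon/\Omega^2.
\end{align}
Eliminating the momentum quadrature gives
\begin{equation}
h''+\zeta h'+h=b+\Lambda m,\label{eq:cavity}
\end{equation}
where a prime always denotes the derivative with respect to $s=\Omega t$.

We let $N\to\infty$ at fixed $g^2N$ and $g\epsilon$ before taking any other limit. Equations~(\ref{eq:modes}) and (\ref{eq:cavity}) then give the exact field and density of the full master equation, as shown in Appendix~\ref{app:A}.

\section{Bifurcation and monotone driving\label{sec:bif}}
Let $m_0(h)$ be the ground-state magnetization and $\chi=dm_0/dh$. The stationary ground states satisfy
\begin{equation}
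b=F(h),\qquad F(h)=h-\Lambda m_0(h).
\end{equation}
On $h>1$, $\chi$ decreases strictly from $\infty$ to $0$ (Appendix~\ref{app:A}). For every $\Lambda>0$, $F$ therefore has a single minimum on $[1,\infty)$, at a point $h_2>1$ with $\Lambda\chi(h_2)=1$. The value $b_2=F(h_2)$ corresponds to the bifurcation point $\epsilon_2$ of Ref.~\cite{Tian2016}. The stable paramagnetic branch $h_+(b)>h_2$ exists only for $b>b_2$.

We measure the field from the bifurcation point by $u=h_2-h$, so that the critical point is at $u_c=h_2-1$. The force on the field at $b=b_2$ is
\begin{equation}
f(u)=F(h_2-u)-b_2=c_2u^2+O(u^3),\quad c_2>0.
\end{equation}
It increases on $[0,u_c]$ to the value $f_c=F(1)-b_2>0$.

By a \emph{monotone driving} we mean a nonincreasing function $b$, with values in a fixed range $[b_{\min},b_{\max}]$, that equals a constant $b_0>b_2$ for $t<0$ and eventually falls below $b_2$. The system starts in the stationary ground state at $h_+(b_0)$. The speed of the driving is
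\begin{equation}
\rho=\sup_s\,[b(s)-b(s+1)].
\end{equation}
A long linear ramp from $b_0$ to $b_f$ has $\rho=(b_0-b_f)/\Omega T$. For a sudden quench, $\rho$ is the size of the step. Nonlinear ramps and pauses of any length are allowed.

\section{Absence of an adiabatic limit\label{sec:floor}}
Our first result holds for all cavity parameters.

\emph{Result I. Fix $\Omega,\zeta,\Lambda$, the range of $b$, and any $\sigma>0$. There are constants $\rho_0,n_0>0$ such that every monotone driving with $\rho\le\rho_0$ gives}
\begin{equation}
n(t)\ge n_0
\end{equation}
\emph{at every time $t$ for which (i) $h(t)\le1$ or $b(t)\le b_2-\sigma$, and (ii) $h\ge\sigma$ at all times up to $t$.}

Condition (i) says that the switching has taken place. For a linear ramp to $b_f\le b_2-\sigma$ it holds at all $t\ge T$. Condition (ii) excludes a passage through zero field, where the quasiparticle band is flat. For small $\sigma$ and $\rho$, it holds automatically at all times if
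\begin{equation}
b_{\min}>\frac1{h_2}\int_0^{h_2}F(h)\,dh.\label{eq:positive}
\end{equation}

The proof is given in Appendices~\ref{app:B} and \ref{app:C}. Once the paramagnetic branch ends, the field moves on a time scale that does not grow with $T$. The main task is to show that the quasiparticles created by this motion are not reabsorbed later. One ingredient is a bound for any prescribed field $h(t)>0$ that avoids the critical point. Starting from the ground state,
\begin{equation}
n\le2\sqrt2\,Ie^{I},\qquad I=\int\frac{\dot h^2\,dt}{8h|1-h|^3}.\label{eq:sumrule}
\end{equation}
This bound involves neither $\ddot h$ nor the duration, and it allows resonant oscillations of the field. It applies to the coupled system because $\int\dot h^2dt$ is proportional to the dissipated energy, which is finite.

\section{Dynamics in a slow cavity\label{sec:slow}}
The residual density can be calculated when $\Omega\ll1$. Fix $\zeta$, $\Lambda$ and the range of $b$, with
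\begin{equation}
b_{\min}>0,\qquad\zeta^2\ge1-\Lambda/2.\label{eq:cond}
\end{equation}
The first condition keeps the final stationary field positive. The second prevents the field from swinging back through the critical point. Both hold for the parameters of Ref.~\cite{Tian2016}. Let $v(u)$ be the unique solution of
\begin{equation}
v\frac{dv}{du}=f(u)-\zeta v,\qquad v(0)=0,\label{eq:abel}
\end{equation}
that is positive on $(0,u_c]$, and set $v_*=v(u_c)$.

\emph{Result II. There are $\Omega_0,\rho_0>0$ such that, for $\Omega\le\Omega_0$ and every monotone driving with $\rho\le\rho_0$, the field crosses $h=1$ exactly once, at a time $t_c$. With $\lambda_c=\dot h(t_c)$,}
\begin{equation}
n(t)=\frac1{2\pi}\sqrt{\frac{|\lambda_c|}2}\,[1+o(1)]\label{eq:LZ}
\end{equation}
\emph{as $\Omega\to0$, uniformly in the driving and in $t\ge t_c+1/\Omega$. If $\Omega$ and $\rho$ tend to zero at any relative rate, then with the same uniformity}
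\begin{equation}
\frac{|\lambda_c|}{\Omega}\to v_*,\qquad\frac{n(t)}{\sqrt\Omega}\to\frac1{2\pi}\sqrt{\frac{v_*}2}.\label{eq:plateau}
\end{equation}

The proof is in Appendix~\ref{app:D}. For a prescribed linear sweep, Eq.~(\ref{eq:LZ}) is the result of Ref.~\cite{Dziarmaga}. Here it includes the back-action and holds for arbitrarily long evolutions. Equation~(\ref{eq:plateau}) shows that all slow monotone drivings, including an infinitesimal quench, give the same crossing rate $\lambda_*=\Omega v_*$ and the same density.

The constant $v_*$ satisfies
\begin{equation}
v_*\le\frac{f_c}{\zeta},\qquad\frac{v_*^2}2+\zeta\ell v_*\ge\int_{u_c-\ell}^{u_c}f\,du\label{eq:vbounds}
\end{equation}
for every $0<\ell\le u_c$. For $\Lambda\to0$,
\begin{equation}
v_*=\frac{8\Lambda}{\pi\zeta}\,e^{-2-\pi/\Lambda}\,[1+o(1)].\label{eq:weak}
\end{equation}
The plateau in Eq.~(\ref{eq:plateau}) is thus nonzero at every coupling, although it vanishes faster than any power of $\Lambda$.

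\section{Dynamics under ramping and quench\label{sec:ramp}}
We next find how the plateau is approached.

\emph{Result III. Assume Eq.~(\ref{eq:cond}), and consider a linear ramp with fixed end points. As $\rho=(b_0-b_f)/\Omega T\to0$,}
\begin{equation}
\lim_{\Omega\to0}\frac{|\lambda_c|}\Omega=v_*+v_1a_1\Big(\frac{\zeta^2\rho^2}{c_2}\Big)^{1/3}+O\Big(\rho\ln\frac1\rho\Big).\label{eq:ramp}
\end{equation}
\emph{The limit on the left is taken at fixed $\rho$. Here $-a_1=-2.338\ldots$ is the first zero of the Airy function, and}
\begin{equation}
v_1=\frac1{v_*}\int_0^{u_c}du\,\exp\Big[-\zeta\int_u^{u_c}\frac{d\tilde u}{v(\tilde u)}\Big]>0.\label{eq:v1}
\end{equation}
\emph{For a quench from $b_2+z$ to $b_2-z$, the same limit is $v_*+v_1z+O(z^2)$.}

The factor multiplying $v_1$ in Eq.~(\ref{eq:ramp}) is the classical overshoot $z=b_2-b$ of a slowly swept fold~\cite{Haberman,Mishchenko}. By Eq.~(\ref{eq:LZ}), the density also approaches its plateau from above as $T^{-2/3}$.

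These formulas suggest why the plateau was not seen in Ref.~\cite{Tian2016}. The parameters used there give $\Omega\approx0.061$, $\zeta\approx1.15$ and $\Lambda\approx1.29$. Equation~(\ref{eq:elliptic}) then yields $h_2\approx1.075$, $f_c\approx0.033$ and $c_2\approx3.1$. Hence $\lambda_*\le1.8\times10^{-3}$, consistent with the rate $1.3\times10^{-3}$ reported for a small quench. Even at $T=2000$, the leading-order overshoot $z\approx0.06$ exceeds $f_c$. The ramps studied there thus lie in the crossover that precedes the plateau. This comparison is only indicative, since $N=120$ and $\Omega$ is not much smaller than the gap $2u_c$.

\section{Discussions\label{sec:disc}}
Monotonicity cannot be dropped from Result I. Prescribe a smooth decreasing path $h$ that depends on $t/T$ and starts at rest. Solve Eq.~(\ref{eq:modes}) along it, and define $b$ by Eq.~(\ref{eq:cavity}). The coupled system then follows this path. The adiabatic theorem at each $k$ gives $n\to0$ and $b-F(h)\to0$ uniformly as $T\to\infty$. This driving is slow, but it reverses direction to follow the unstable branch. Large sudden steps, such as those used in Ref.~\cite{Tian2018}, are also outside our hypotheses.

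The order of limits matters as well. At fixed $N$, fluctuations can trigger the switching before the bifurcation point when the ramp is slow enough, as observed in optical bistability~\cite{Rodriguez}. We make no statement about that regime. Finally, Result I is proved by a compactness argument and gives no value for $n_0$. The explicit values in Results II and III require a slow cavity.

\section{Conclusions\label{sec:concl}}
We have shown that slowing a monotone driving does not make the switching of an infinite cavity-coupled Ising chain adiabatic. The quasiparticles created in the switching survive for as long as the field stays away from zero. In a slow cavity their density is fixed by the single equation (\ref{eq:abel}), and a linear ramp approaches this value as $T^{-2/3}$. Cavity-assisted protocols that aim at a vanishing density at finite field must therefore use fast or nonmonotone driving.

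\appendix
\section{Properties of the infinite chain\label{app:A}}
In the appendices, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Exactness of the mean-field equations}
Exactness is known for Dicke models without short-range interactions~\cite{Mori}. We obtain it here with the counting method of Ref.~\cite{Pickl}. The full dynamics preserves the space of the $N/2$ pseudospins. Let $\psi_k(t)$, $m(t)$ and the cavity amplitude $a(t)$ solve the equations of Sec.~\ref{sec:system}. The initial state is the product of the $\psi_k(0)$ and the coherent state $|a(0)\rangle$. Define $\hat d=\hat a-a(t)$, $\hat Q_k=1-|\psi_k\rangle\langle\psi_k|$, $\hat Q=\sum_k\hat Q_k$, and $\hat Y=\sum_k\hat\tau_k^z-Nm/2$.

Up to a scalar, $H_t$ is the mean-field Hamiltonian plus $2g(\hat d+\hat d^\dag)\hat Y$. The mean-field part and the damping leave $\langle\hat Q\rangle$ constant and decrease $\langle\hat d^\dag\hat d\rangle$. Hence $\mathcal N=\langle\hat d^\dag\hat d+\hat Q\rangle$ obeys
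\begin{equation}
\dot{\mathcal N}\le2g|\langle(\hat d-\hat d^\dag)\hat Y\rangle|+2g|\langle(\hat d+\hat d^\dag)[\hat Y,\hat Q]\rangle|.
\end{equation}
Write $\hat Y=\hat S+\hat S^\dag+\sum_ke_k\hat Q_k+y_N$, where $\hat S=\sum_kc_k|\psi_k\rangle\langle\psi_k^\perp|$, $|c_k|\le1$ and $|e_k|\le2$. The scalar $y_N$ is $N/2$ times the error of a Riemann sum of a smooth function, so it is bounded on bounded time intervals. We have $[\hat Y,\hat Q]=\hat S-\hat S^\dag$, $\hat S^\dag\hat S\le N\hat Q$, $\hat S\hat S^\dag\le\hat S^\dag\hat S+N$, and $(\sum_ke_k\hat Q_k)^2\le2N\hat Q$.

The Cauchy-Schwarz inequality now gives $\dot{\mathcal N}\le Cg\sqrt N(1+\mathcal N)$. Since $\mathcal N(0)=0$, $\mathcal N(t)$ is bounded uniformly in $N$ on bounded time intervals. Each single-pseudospin average differs from its mean-field value by at most $C\langle\hat Q_k\rangle^{1/2}$. The errors in $h$, $m$ and $n$ are therefore $O(N^{-1/2})$.

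\subsection{Ground state properties}
The ground-state energy per site is $e_0=-\int_0^\pi\varepsilon_k\,dk/2\pi$, and $m_0=-de_0/dh$. Parseval's identity for $(1-he^{\mathrm ik})^{1/2}$ gives
\begin{equation}
-e_0(h)=\sum_{j\ge0}\binom{1/2}{j}^2h^{2j},\qquad|h|\le1,
\end{equation}
and $e_0(h)=he_0(1/h)$ for $h\ge1$. Differentiating term by term, we see that $F$ is odd, that $\chi$ increases from $1/2$ to $\infty$ on $[0,1)$, and that $d\chi/dh<0$ on $(1,\infty)$. For $h>1$,
\begin{equation}
m_0=\frac2\pi\mathsf E,\qquad\chi=\frac2{\pi h}(\mathsf K-\mathsf E),\label{eq:elliptic}
\end{equation}
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $1/h$. In particular, $\pi\chi=\ln[8/(h-1)]-2+o(1)$ as $h\to1^+$.

If $b_2>0$, then $F>0$ for $h>0$, because $F$ is concave on $[0,1]$ and $F\ge b_2$ on $[1,\infty)$. For $0<b<F(1)$, the equation $F(h)=b$ then has exactly one root $h_-(b)$ in $(-1,1)$. This ferromagnetic root is positive and has $dF/dh>0$.

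\section{Quasiparticles under a prescribed field\label{app:B}}
\subsection{Weighted densities}
For $0<\delta\le\infty$, let $w_\delta(k)\propto e^{-k/\delta}$ be a probability density on $(0,\pi)$. Set $n_\delta=\int w_\delta p_k\,dk$, so that $n_\infty=n$. Let $\nu_\delta(t_1,t_2)$ be the value that $n_\delta(t_2)$ would take under the same field if the chain were reset to its ground state at $t_1$.

The number $\sqrt{p_k}$ is the trace distance between $\psi_k$ and the ground state. Unitary invariance and the triangle inequality give
\begin{align}
|\sqrt{n_\delta(t_2)}-\sqrt{n_\delta(t_1)}|&\le\sqrt{\nu_\delta(t_1,t_2)},\label{eq:tri1}\\
|\sqrt{n_\delta(t_2)}-\sqrt{\nu_\delta(t_1,t_2)}|&\le\sqrt{n_\delta(t_1)}.\label{eq:tri2}
\end{align}

\subsection{Complex quasimomentum}
Removing the phase $e^{\mathrm i\int\varepsilon_kdt}$ from Eq.~(\ref{eq:modes}) gives
\begin{equation}
\dot A=\dot\theta_kB,\qquad\dot B=-2\mathrm i\varepsilon_kB-\dot\theta_kA.\label{eq:AB}
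\end{equation}
Let $h>0$ and $k=x+\mathrm iy$ with $0<x<\pi$. Then $\mathrm{Im}\,\varepsilon_k^2=8h\sin x\sinh y$, so the principal root $\varepsilon_k$ is analytic in this strip. The component $B$ is damped forward in time for $y<0$ and backward in time for $y>0$. The damping rate is
\begin{equation}
\gamma=2|\mathrm{Im}\,\varepsilon_k|\ge8h\sin x\,|\sinh y|/|\varepsilon_k|.
\end{equation}
Thus $\Xi=\int|\dot\theta_k|^2\gamma^{-1}dt$ satisfies
\begin{equation}
\Xi\le\frac{\sin^2x+\sinh^2y}{2\sin x\,|\sinh y|}\int\frac{\dot h^2\,dt}{h|\varepsilon_k|^3}.\label{eq:Xi}
\end{equation}

Start from $(A,B)=(1,0)$ and evolve in the damped direction. We use $2|\dot\theta_kAB|\le|\dot\theta_kA|^2/\gamma+\gamma|B|^2$. The growth rate of $|A|^2$ is then at most $|\dot\theta_kA|^2/\gamma+\gamma|B|^2$, and that of $|B|^2$ is at most $|\dot\theta_kA|^2/\gamma-\gamma|B|^2$. Their sum gives the first inequality in
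\begin{equation}
|A|^2+|B|^2\le e^{2\Xi},\qquad|A-1|\le\Xi e^{\Xi}.\label{eq:ABbound}
\end{equation}
The rate for $|B|^2$ then gives $\int\gamma|B|^2dt\le\Xi e^{2\Xi}$. The second inequality follows from $|A-1|\le\int|\dot\theta_kB|\,dt$ and the Cauchy-Schwarz inequality.

Now suppose that $h\ne1$ on $[t_1,t_2]$. Let $\Gamma$ be the contour $\sinh y=-\sin x$ from $0$ to $\pi$. Between $\Gamma$ and the real axis we have $\mathrm{Re}\cos k\le1$, so that $\mathrm{Re}\,\varepsilon_k^2\ge4(1-h)^2$. Hence $A$ is analytic on this closed region, and $\Xi\le I$ on $\Gamma$. For real $k$, unitarity gives
\begin{equation}
|A-1|^2+|B|^2=2\,\mathrm{Re}(1-A).\label{eq:unit}
\end{equation}
We integrate this against $w_\delta$ and move the integral of $w_\delta(1-A)$ to $\Gamma$. There $|w_\delta(k)|=w_\delta(x)$ and $|dk|\le\sqrt2\,dx$. The result is
\begin{equation}
\nu_\delta(t_1,t_2)\le2\sqrt2\,Ie^I\quad\text{for all }\delta,\label{eq:weighted}
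\end{equation}
which contains Eq.~(\ref{eq:sumrule}).

\subsection{Excitations cannot be erased at late times\label{app:erase}}
The following lemma is similar in spirit to Remling's theorem on reflectionless limit points~\cite{Remling}. It allows any number of crossings of the critical point.

\emph{Lemma. Let $h_j$ be fields on $[0,t_j]$ with $t_j\to\infty$, $\sigma\le h_j\le C$ and $\int\dot h_j^2dt\le C$. Suppose that $h_j\to\bar h$ in $C^1$ on bounded intervals, and that the projectors $\Pi_j(k)$ on the states at $t=0$ converge to $\Pi(k)$ in $L^2(dk)$. If $n_j(t_j)\to0$, then the state $\Pi$ evolving under $\bar h$ has $n(t)\to0$ as $t\to\infty$.}

\emph{Proof.} Fix $\mathcal K=[k_1,k_2]\subset(0,\pi)$. In the half-strip $x\in\mathcal K$, $y>0$, we have $|\varepsilon_k|^2\ge ce^y$. Equation~(\ref{eq:Xi}) gives $\Xi\le C/y$ for every time interval. Backward solutions starting from $(1,0)$ are therefore bounded by $e^{C/y}$ in the half-strip and by $1$ on $\mathcal K$.

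We need two properties of analytic functions $\phi_j$ that obey such bounds and are continuous up to $\mathcal K$:

(a) If $\phi_j\to0$ in the half-strip, then $\phi_j\to0$ weakly in $L^2(\mathcal K)$.

(b) If $\phi_j$ converges in the half-strip to a function that is not identically zero, then it converges weakly on $\mathcal K$ to a function that is nonzero almost everywhere.

To see this, consider the isosceles right triangle with hypotenuse $\mathcal K$. Multiply $\phi_j$ by $\exp[-2C/(k-k_1)-2C/(k_2-k)]$. This factor is positive inside $\mathcal K$, and its modulus is at most $e^{-C/y}$ on the other two sides. By the maximum principle, the products are uniformly bounded in the triangle. For uniformly bounded analytic functions, interior convergence implies weak convergence of the boundary values to those of the limit. Also, a nonzero bounded analytic function has nonzero boundary values almost everywhere~\cite{Duren}. This proves (a) and (b).

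Let $\Psi_L(k)$ be the value at $t=0$ of the solution of Eq.~(\ref{eq:AB}) for $\bar h$ that equals $(1,0)$ at $t=L$. For the backward evolution between any two times that both tend to infinity, $\Xi\to0$, so $A\to1$ in the half-strip. By (a) and Eq.~(\ref{eq:unit}), $(A,B)\to(1,0)$ strongly in $L^2(\mathcal K)$. By unitarity, $\Psi_L$ then converges strongly to a unit vector $\Psi(k)$ as $L\to\infty$.

Next let $\Phi_j(k,t)=(A_j,B_j)$ be the solution for $h_j$ that equals $(1,0)$ at $t_j$. Along a subsequence, $\Phi_j(k,0)$ converges in the half-strip and has a weak limit $\Phi$ on $\mathcal K$. Since $|A_j-1|\le1/2$ for large $y$, (b) shows that $\Phi\ne0$ almost everywhere. For real $k$, $\|(1-\Pi_j)\Phi_j(k,0)\|^2$ is the excitation probability at $t_j$, whose integral tends to zero. Hence $(1-\Pi)\Phi=0$.

It remains to show that $\Phi$ is parallel to $\Psi$. Let $\Psi_{j,L}$ be the analogue of $\Psi_L$ for $h_j$. Choose $L_j\le t_j$ tending to infinity so slowly that $\Psi_{j,L_j}\to\Psi$ strongly. Liouville's formula gives
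\begin{equation}
\det[\Psi_{j,L_j}(k),\Phi_j(k,0)]=e^{2\mathrm i\int_0^{L_j}\varepsilon_kdt}B_j(k,L_j).
\end{equation}
The right side tends to zero for $y>0$, and hence weakly on $\mathcal K$ by (a). The left side tends weakly to $\det[\Psi,\Phi]$, which must therefore vanish. Thus $\Pi$ projects on $\Psi$. The excitation probability at time $L$ is $|\det[\Psi_L,\Psi]|^2$, and it tends to zero in $L^1(\mathcal K)$. Since $\mathcal K$ is arbitrary, the lemma follows. $\square$

\section{Phase switching under slow driving\label{app:C}}
In the first three subsections, all constants are independent of the driving and uniform for bounded $\Omega$. Smoothing $b$ by a narrow convolution keeps it monotone and does not increase $\rho$. We may therefore derive the estimates for differentiable $b$.

\subsection{Energy balance}
Let $\mu=m-m_0(h)$, so that $|\mu|\le2\sqrt n$ and
\begin{equation}
h''+\zeta h'=b-F(h)+\Lambda\mu.\label{eq:force}
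\end{equation}
The excess energy per site, $q=\int\varepsilon_kp_k\,dk/\pi\ge0$, obeys $q'=-\mu h'$. Define $V(h,b)=\int_0^hF-bh$ and $\mathcal E=h'^2/2+V+\Lambda q$. Then
\begin{equation}
\mathcal E'=-\zeta h'^2-hb'.\label{eq:energy}
\end{equation}
Equation~(\ref{eq:cavity}) is a damped linear oscillator with a bounded force, and $b$ has bounded variation. Hence
\begin{equation}
|h|,|h'|,|h''|\le C,\qquad\int_{-\infty}^\infty h'^2ds\le C.\label{eq:apriori}
\end{equation}

We split $\mu=\mu_p+\mu_c$ into its population and coherence parts:
\begin{align}
\mu_p&=-2\int\frac{dk}\pi\,p_k\cos2\theta_k,\nonumber\\
\mu_c&=-2\int\frac{dk}\pi\,\sin2\theta_k\,\mathrm{Re}(\alpha_k^*\beta_k).
\end{align}
Consider an interval $J$ on which $h$ stays a fixed distance from $\pm1$, and let $\ell_J=\int_J|h'|ds$. There $|\mu_p|\le Cq$, and $\mu_p\le0$ if $h>1$. Equation~(\ref{eq:modes}) implies $2\varepsilon_k\mathrm{Re}(\alpha_k^*\beta_k)=-\Omega\,\mathrm{Im}(\alpha_k^*\beta_k)'$. An integration by parts gives $|\int_J\mu_c\,ds|\le C(1+\ell_J)$. Integrating Eq.~(\ref{eq:force}), we obtain
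\begin{equation}
\Big|\int_J[F(h)-b-\Lambda\mu_p]\,ds\Big|\le C(1+\ell_J).\label{eq:window}
\end{equation}

\subsection{Following a stable branch}
Let $b$ stay in a compact interval on which one of the branches $h_\pm(b)$ exists. Choose $r$ such that $dF/dh\ge c$ and $|h\pm1|\ge c$ whenever $|h-h_\pm|\le r$. In this neighborhood, $W=\mathcal E-V(h_\pm(b),b)$ satisfies
\begin{align}
W&\ge c\,[h'^2+(h-h_\pm)^2+q],\nonumber\\
W'&=-\zeta h'^2-(h-h_\pm)b'.\label{eq:W}
\end{align}
Suppose the system is in the neighborhood at $s_0$. We claim that, for small $W(s_0)$ and $\rho$, it stays there and
\begin{equation}
W(s)+\zeta\int_{s_0}^sh'^2\le C\,[W(s_0)+\rho^{1/4}].\label{eq:track}
\end{equation}

Set $L=\rho^{-1/4}$ and work up to the first exit time. On $[s_0,s_0+L]$, the left side of Eq.~(\ref{eq:track}) grows by at most $C\rho L$. For later $s$, take $J=[s-L,s]$. On $J$, $F(h)$ and $q$ vary by at most $C\ell_J$, and $b$ varies by at most $2\rho L$. Equation~(\ref{eq:window}) therefore gives, at time $s$,
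\begin{equation}
|h-h_\pm|\le C|F(h)-b|\le C\,[W+L^{-1}+\rho L+\ell_J].\nonumber
\end{equation}
Exchanging the order of integration and using Eq.~(\ref{eq:apriori}),
\begin{equation}
\int|b'|\ell_J\,ds\le\int|h'(s)|\,[b(s)-b(s+L)]\,ds\le CL\sqrt\rho.\nonumber
\end{equation}
The last step holds because the bracket is at most $2\rho L$ and has integral at most $CL$. Inserting these bounds into Eq.~(\ref{eq:W}) and applying Gr\"onwall's inequality with $\int|b'|\le C$ gives Eq.~(\ref{eq:track}). When its right side is below $cr^2$, no exit occurs.

\subsection{The limiting trajectory\label{app:limit}}
Let $h_m=(1+h_2)/2$. While $h\ge h_m$, we have $F(h)\ge b_2$ and $\mu_p\le0$. Equations~(\ref{eq:window}) and (\ref{eq:apriori}) then give
\begin{equation}
\int_J[F(h)-b]\,ds\le C(1+\ell_J)\le C(1+\sqrt{|J|}).\label{eq:oneside}
\end{equation}
For each $\eta>0$, an interval on which $h\ge h_m$ and $b\le b_2-\eta$ thus has bounded length. In particular, the field reaches $h_m$. We move the origin of $s$ to the first time at which it does.

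Take any sequence of drivings with $\rho_j\to0$. The preceding bound gives $\liminf b_j(0)\ge b_2$. Equation~(\ref{eq:track}) for the branch $h_+$ gives $\limsup b_j(0)\le b_2$. Hence $b_j\to b_2$ on bounded intervals. By Eq.~(\ref{eq:apriori}), a subsequence of $h_j$ converges in $C^1$ on bounded intervals to a function $\bar h$. Its derivative is square integrable and Lipschitz, so $\bar h'\to0$ as $s\to\pm\infty$.

Apply Eq.~(\ref{eq:oneside}) to $\bar h$ on intervals of fixed length $L$ that move to $-\infty$. Since $\ell_J\to0$, we get $\limsup_{s\to-\infty}[F(\bar h)-b_2]\le C/L$ for every $L$. Hence $\bar h(-\infty)=h_2$.

For every fixed $s$ we also have
\begin{equation}
\mathcal E_j(s)+\zeta\int_{-\infty}^sh_j'^2\to V(h_2,b_2).\label{eq:Elimit}
\end{equation}
Indeed, the left side equals $V(h_+(b_j),b_j)+o(1)$ initially and, by Eq.~(\ref{eq:track}), for as long as $b_j\ge b_2+\eta$. From then until $s$, it changes by at most $C\eta+o(1)$, by Eq.~(\ref{eq:energy}). Letting $\eta\to0$ proves Eq.~(\ref{eq:Elimit}). Together with $\bar h(-\infty)=h_2$, this implies
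\begin{equation}
\lim_{s\to-\infty}\limsup_j\Big[q_j(s)+\int_{-\infty}^sh_j'^2\Big]=0.\label{eq:past}
\end{equation}
Since $\bar h(0)=h_m$, the function $\bar h$ is not constant on $s\le0$, and Eq.~(\ref{eq:Elimit}) also implies
\begin{equation}
\limsup_j\mathcal E_j(0)<V(h_2,b_2).\label{eq:below}
\end{equation}

\subsection{Proof of Result I}
Suppose that Result I fails at some fixed $\Omega$. Then there are drivings with $\rho_j\to0$, and times $s_j$ obeying (i) and (ii), such that $n_j(s_j)\to0$. We pass to the limit $\bar h$ constructed above. By (i), $s_j\ge0$ for large $j$.

The states converge as well. By Eq.~(\ref{eq:past}), they are close in $L^2(dk)$ to the states obtained by a reset to the ground state at a sufficiently negative time. For each reset time, those states converge as $j\to\infty$. The projectors thus form a Cauchy sequence in $L^2(dk)$ at every $s$. Their limit and $\bar h$ solve the coupled equations with $b=b_2$. We denote the densities of this solution by $\bar n_\delta$.

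By Eqs.~(\ref{eq:past}) and (\ref{eq:weighted}), there is an $s_0<0$ with $\sqrt{\bar n_\delta(s_0)}\le1/10$ for all $\delta$. Let $s_1$ be any time with $\bar h(s_1)\le1$. As $k\to0$, a mode reset at $s_0$ starts and remains at $\tau^z=1$ throughout $[s_0,s_1]$. The ground state at $s_1$ has $\cos2\theta_k\to-1$ if $\bar h(s_1)<1$, and $\cos2\theta_k\to0$ if $\bar h(s_1)=1$. Hence $\lim_{\delta\to0}\nu_\delta(s_0,s_1)\ge1/2$. Equation~(\ref{eq:tri2}) gives
\begin{equation}
\sqrt{\bar n_\delta(s_1)}\ge1/2\quad\text{for some }\delta>0.\label{eq:inverted}
\end{equation}

Suppose first that a subsequence of $s_j$ has a finite limit $s_1$. Since $b_j(s_j)\to b_2$, condition (i) gives $\bar h(s_1)\le1$. But $\bar n(s_1)=0$, which contradicts Eq.~(\ref{eq:inverted}).

Otherwise $s_j\to\infty$. The lemma of Appendix~\ref{app:erase} then gives $\bar n(s)\to0$, and so $\mu\to0$. Integrating Eq.~(\ref{eq:force}) over unit intervals shows that $F(\bar h)\to b_2$. The only root of $F=b_2$ on $[1,\infty)$ is $h_2$, and it is excluded as a limit point by Eqs.~(\ref{eq:below}) and (\ref{eq:energy}). Since $\bar h\ge\sigma$, the field eventually stays in a compact subset of $(0,1)$.

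By Eq.~(\ref{eq:weighted}), we can then choose $s_1$ so large that $\sqrt{\nu_\delta(s_1,s)}\le1/4$ for all $\delta$ and all $s\ge s_1$. Equations~(\ref{eq:inverted}) and (\ref{eq:tri1}) give $\bar n_\delta(s)\ge1/16$ for one fixed $\delta$ and all $s\ge s_1$. As $w_\delta$ is bounded, this contradicts $\bar n\to0$. Result I follows.

Finally, we check that Eq.~(\ref{eq:positive}) ensures (ii). Let $U=\mathcal E-V(h_2,b)$. By Eq.~(\ref{eq:below}), $U(0)<0$ for small $\rho$. By Eq.~(\ref{eq:energy}), $U'\le0$ while $h\le h_2$, and a return to $h_2$ would require $U\ge0$. Hence $V(h,b)<V(h_2,b_{\min})<0$ for all $s\ge0$. Since $V(0,b)=0$, the field stays a fixed distance above zero.

\section{The slow cavity\label{app:D}}
\subsection{The switching trajectory}
We first record a standard adiabatic estimate. Remove the dynamical phases from Eq.~(\ref{eq:modes}) and integrate the equation for $\beta_k$ by parts. Over any interval, $\sqrt{p_k}$ changes by at most
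\begin{align}
&\Omega\max\frac{|\theta_k'|}{\varepsilon_k}+\frac\Omega2\int\Big[\Big|\Big(\frac{\theta_k'}{\varepsilon_k}\Big)'\Big|+\frac{\theta_k'^2}{\varepsilon_k}\Big]ds\nonumber\\
&\qquad\le C\Omega\sin k\,\Big[\max\varepsilon_k^{-3}+\int\varepsilon_k^{-4}ds\Big],\label{eq:adiabatic}
\end{align}
where we used Eq.~(\ref{eq:apriori}).

Now let $\Omega_j\to0$ and $\rho_j\to0$ in Appendix~\ref{app:limit}. Since $\int\dot h^2dt\le C\Omega$, Eq.~(\ref{eq:sumrule}) gives
\begin{equation}
n(s)\le C\Omega\quad\text{for all }s\le0.\label{eq:before}
\end{equation}
Equation~(\ref{eq:adiabatic}) with $\varepsilon_k\ge2\sin k$, together with dominated convergence, then gives $n_j\to0$ on bounded intervals. Therefore $\bar h''+\zeta\bar h'=b_2-F(\bar h)$. As $\bar h'$ is bounded,
\begin{equation}
-\bar h'(s)=\int_{-\infty}^se^{-\zeta(s-r)}[F(\bar h(r))-b_2]\,dr.\label{eq:memory}
\end{equation}

Write $h_-=h_-(b_2)$. The integrand is nonnegative until the field reaches $h_-$. It cannot vanish on a half-line, since then $\bar h\equiv h_2$. Thus $v=-\bar h'$ is positive and solves Eq.~(\ref{eq:abel}). That solution is unique, because the derivative of $v^2/2$ is a decreasing function of $v^2/2$.

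Since $f$ increases on $[0,u_c]$, Eq.~(\ref{eq:memory}) gives $v\le f/\zeta$ there, so $v$ is nondecreasing. Integrating Eq.~(\ref{eq:abel}) over $[u_c-\ell,u_c]$ completes the proof of Eq.~(\ref{eq:vbounds}). For $\Lambda\to0$, the logarithmic form of $\chi$ gives $u_c=8e^{-2-\pi/\Lambda}[1+o(1)]$ and
\begin{equation}
f(\xi u_c)=\frac{\Lambda u_c}\pi\,[\xi+(1-\xi)\ln(1-\xi)+o(1)].\nonumber
\end{equation}
In Eq.~(\ref{eq:vbounds}), the term $v_*^2/2$ is then negligible at fixed $\ell/u_c$. Letting $\ell/u_c\to0$ afterwards shows that $\zeta v_*/f_c\to1$, which is Eq.~(\ref{eq:weak}).

We next show that the field does not return to the critical point. Since $\chi>1/2$ on $(0,1)$, Eq.~(\ref{eq:cond}) gives
\begin{equation}
\zeta v_*\le f_c<(1-\Lambda/2)(1-h_-)\le\zeta^2(1-h_-).\nonumber
\end{equation}
The force $f$ is therefore positive over a distance $v_*/\zeta$ beyond the critical point, and $dv/du>-\zeta$ there. The energy lost over this distance is $\zeta\int v\,du>v_*^2/2$. Afterwards, the energy is below $V(1,b_2)<V(-1,b_2)$. The field remains in a compact subset of $(-1,1)$ and relaxes to $h_-$, the only equilibrium there.

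The function $F$ is smooth along this trajectory except at the single transversal crossing. Hence $\bar h$ is unique, and $h\to\bar h$ however $\Omega$ and $\rho$ tend to zero. This proves the first limit in Eq.~(\ref{eq:plateau}).

\subsection{Quasiparticle density}
Choose a time $s_1$, more than two units after the crossing, at which $(\bar h,\bar h')$ is close to $(h_-,0)$. For small $\Omega$ and $\rho$, Eq.~(\ref{eq:track}) applies from $s_1$ onward to the ferromagnetic branch. It confines $h$ to a compact subset of $(0,1)$ for all later times. The crossing, at $s=s_c$, is thus unique. Equation~(\ref{eq:weighted}) gives $\nu_\infty(s_1,s)\le C\Omega$ for all $s\ge s_1$.

By Eqs.~(\ref{eq:before}), (\ref{eq:tri1}) and (\ref{eq:tri2}), the entire evolution outside $[0,s_1]$ changes $\sqrt n$ by $O(\sqrt\Omega)$. We may therefore start from the ground state at $s=0$ and stop at any $s\in[s_c+1,s_1]$.

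On $[0,s_1]$ we have $\varepsilon_k\ge c(k+|s-s_c|)$. Put $k=\sqrt\Omega\,\tilde k$, $s-s_c=\sqrt\Omega\,\tilde s$, and $v_c=|\lambda_c|/\Omega$, which is close to $v_*$. Equation~(\ref{eq:adiabatic}) gives $p_k\le C/\tilde k^4$. It also shows that $\sqrt{p_k}$ changes by at most $C\tilde k/R^3$ in the regions $|\tilde s|\ge R$. For $|\tilde s|\le R$ and fixed $\tilde k$,
\begin{equation}
\mathrm i\frac{d\psi_k}{d\tilde s}=[2v_c\tilde s\,\hat\tau^z-2\tilde k\,\hat\tau^x+O(\sqrt\Omega)]\psi_k.
\end{equation}
Let $\Omega\to0$ and then $R\to\infty$. The Landau-Zener formula~\cite{Zener} gives $p_k-e^{-2\pi\tilde k^2/v_c}\to0$, uniformly in the driving. By dominated convergence,
\begin{equation}
n=\frac{\sqrt\Omega}\pi\Big[\int_0^\infty e^{-2\pi\tilde k^2/v_c}d\tilde k+o(1)\Big].
\end{equation}
Here $\sqrt n$ is of order $\Omega^{1/4}$, so the $O(\sqrt\Omega)$ corrections are negligible. This proves Eq.~(\ref{eq:LZ}) and completes Result II.

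\subsection{Approach to the plateau}
For a linear ramp at fixed small $\rho$, Eq.~(\ref{eq:adiabatic}) gives $\mu\to0$ as $\Omega\to0$. With $z=b_2-b$, the limiting motion obeys
\begin{equation}
u'=v,\quad v'=f(u)+z-\zeta v,\quad z'=\rho,\quad\rho'=0.
\end{equation}
The eigenvalues at the origin are $0,0,0$ and $-\zeta$. There is hence an exponentially attracting local center manifold $v=\mathcal V(u,z,\rho)$, of any prescribed finite smoothness~\cite{Carr}. Its invariance requires
\begin{equation}
\mathcal V\partial_u\mathcal V+\rho\,\partial_z\mathcal V=f(u)+z-\zeta\mathcal V.\label{eq:invariance}
\end{equation}
On this manifold,
\begin{equation}
\zeta u'=z+c_2u^2+O(|u|^3+|uz|+z^2+\rho),\quad z'=\rho.\nonumber
\end{equation}

For such a system, the fold theorem~\cite{Mishchenko,Krupa} states that a trajectory arriving along the attracting branch reaches a small fixed $u_0>0$ at
\begin{equation}
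z=a_1(\zeta^2\rho^2/c_2)^{1/3}+O(\rho\ln\rho^{-1}).\label{eq:delay}
\end{equation}
Our trajectory follows this branch near the origin for a time of order $1/\rho$. It is therefore exponentially close to a trajectory on the manifold, and Eq.~(\ref{eq:delay}) applies to it.

By Eq.~(\ref{eq:invariance}), $\mathcal V(u,0,0)$ for $u\ge0$ is the solution $v(u)$ of Eq.~(\ref{eq:abel}). The function $\omega(u)=\partial_z\mathcal V(u,0,0)$ obeys $d(v\omega)/du=1-\zeta\omega$. The only solution bounded at $u=0$ is
\begin{equation}
\omega(u)=\frac1{v(u)}\int_0^udu_1\exp\Big[-\zeta\int_{u_1}^u\frac{d\tilde u}{v(\tilde u)}\Big].
\end{equation}
The velocity at $u_0$ is thus $v(u_0)+z\omega(u_0)+O(z^2+\rho)$.

On $[u_0,u_c]$ the velocity is bounded away from zero, and $z$ changes by $O(\rho)$. The equation $dv/du=(f+z)/v-\zeta$ is smooth in $v$ and $z$ there, so the same expansion extends to $u_c$. Since $\omega(u_c)=v_1$, Eq.~(\ref{eq:delay}) gives Eq.~(\ref{eq:ramp}).

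After a quench, $z$ is constant and the relevant manifold is $\mathcal V(u,z,0)$. The trajectory starts at $u=O(\sqrt z)$ and needs a time of order $z^{-1/2}$ to reach $u_0$. By then its distance from the manifold is exponentially small. The crossing velocity is hence $v_*+v_1z+O(z^2)$, which completes Result III.

\end{document}
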